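\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{figure}{section}

\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\up}{{\uparrow}}

\title[Logics with no pre-locally tabular extension]{Non-locally tabular intermediate logics with no pre-locally tabular extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
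We give a negative answer to the question whether every intermediate logic that is not locally tabular is contained in a pre-locally tabular one.
Our main result is the construction of continuum many varieties of Heyting algebras that are not locally finite and have no minimal non-locally finite subvariety.
These varieties have width 3, which is the least possible by a theorem of Benjamins.
One step of the proof parallels the layer-by-layer analysis of local finiteness that Meadors used for monadic $\mathsf{S4}$.
As a second application, we obtain for each $k \geq 2$ a variety of width 3 whose free $k$-generated algebra is finite and whose free $(k+1)$-generated algebra is infinite.
The earlier examples of this phenomenon have width exponential in $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Above $\mathsf{S4}$ there is a single obstruction to local tabularity.
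By the Segerberg--Maksimova theorem (\cite{Seg71}, \cite{Mak75}), a normal extension of $\mathsf{S4}$ fails to be locally tabular exactly when it is contained in $\mathsf{Grz.3}$.
In particular $\mathsf{Grz.3}$ is \textit{pre-locally tabular}: it is not locally tabular, but all of its proper extensions are.
The corresponding variety is called \textit{pre-locally finite}.

For intermediate logics the picture is more complicated, since Mardaev \cite{Mar84} found continuum many pre-locally tabular ones.
One may still ask whether together they account for all failures of local tabularity:
\begin{quote}
Is every intermediate logic that is not locally tabular contained in a pre-locally tabular one?
\end{quote}
See \cite[Sec.~12.4 and Problem~12.1]{CZ97}; the question is listed as open in \cite[Sec.~1]{Alm26}.
Benjamins \cite{Ben20} answered it positively for logics of width 2, among which there is a unique pre-locally tabular logic, and showed that his characterization does not extend to width 3.
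Local finiteness in bounded width is studied further in \cite{BBM}.
The analogous question has a positive answer above products of finite-depth extensions of $\mathsf{S4}$ \cite{SS25}.

Our main result is that the answer is negative already in width 3 (Theorem~\ref{thm:main}), and that there are continuum many counterexamples (Theorem~\ref{thm:continuum}).
One step of the proof parallels an argument of Meadors \cite[Sec.~4.2]{Mea24}, who reduces local finiteness of a finite-depth variety of $\mathsf{M^{+}S4}$-algebras to that of its variety of bottom layers.
The reduction works because the upper layers of a finitely generated frame have bounded size, so that their effect on the rest of the frame can be recorded by boundedly many additional generators.
Working with layers as in that argument, we attach to each variety $\V$ of Heyting algebras a descending chain of \textit{tails} $\V^{(j)}$, each of which is locally finite iff $\V$ is.
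A pre-locally finite subvariety of $\V$ must lie in all of them.
We then construct a non-locally finite $\V$ whose tails have locally finite intersection.

For this, the number of generators needed to produce an infinite algebra in $\V^{(j)}$ has to tend to infinity with $j$.
The closest earlier results are those of Hyttinen and Quadrellaro \cite{HQ23} and of Martins and Moraschini \cite{MM23}.
Answering \cite[Problem~2.4]{BG05}, they found for each $k$ a variety in which this number is $k+1$.
We borrow from \cite{HQ23} the idea that a single identification of two points, forced by a shortage of colors, can spread until the rest of the frame collapses.
The frames in \cite{HQ23} and \cite{MM23} depend on $k$ and have width greater than $2^k$.
Ours keeps the points that must be told apart in chains of growing length, so that one frame of width 3 serves for all $k$.
As a result we also obtain their theorem in width 3 (Theorem~\ref{thm:strict}), which is again optimal.

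Section~\ref{sec:prelims} collects the facts we need about frames and colorings.
Section~\ref{sec:tails} introduces the tails of a variety.
Section~\ref{sec:main} contains the construction and the proof of the main result.
Section~\ref{sec:width} deals with the optimality of the width and with the number of generators, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Heyting algebras, frames, and duality}

All varieties below are varieties of Heyting algebras.
The nontrivial ones correspond to intermediate logics, with inclusion reversed, and a logic is locally tabular iff its variety is locally finite.
We refer to \cite{CZ97} for the standard facts in this subsection.

\begin{definition}
Let $k \geq 1$.
A variety is \textit{$k$-finite} if its free $k$-generated algebra is finite, and \textit{locally finite} if it is $k$-finite for all $k$.
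It is \textit{pre-locally finite} if it is not locally finite but all of its proper subvarieties are.
\end{definition}

\begin{definition}
A \textit{frame} is a non-empty poset $\F$ in which every principal upset $\up x = \{y : x \leq y\}$ is finite.
It is \textit{rooted} if it has a least element.
A \textit{cover} of $x$ is a minimal element of $\up x - \{x\}$.
A map $f$ between frames is a \textit{p-morphism} if $f[\up x] = \up f(x)$ for all $x$.
\end{definition}

We write $\F^*$ for the Heyting algebra of upsets of $\F$, and call $\F$ a \textit{$\V$-frame} if $\F^* \in \V$.
For a frame or class of frames $\mathcal{K}$, the variety generated by the corresponding algebras is $\Var(\mathcal{K})$.
Non-empty upsets and p-morphic images of $\V$-frames are $\V$-frames, and a frame is a $\V$-frame iff all of its principal upsets are.
If $\F$ is finite, the subalgebras of $\F^*$ are, up to isomorphism, the algebras $\G^*$ for $\G$ a p-morphic image of $\F$.
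We use Jankov's lemma in the following form.

\begin{theorem}[{see \cite[Sec.~9.4]{CZ97}}]
\label{thm:jankov}
Let $\F$ be a frame.
Every finite rooted $\Var(\F)$-frame is a p-morphic image of a principal upset of $\F$.
\end{theorem}

The \textit{depth} of a point $x$ is the largest size of a chain in $\up x$.
The points of depth $j$ form the \textit{$j$-th layer} of $\F$, and $D_{\leq j}(\F)$ denotes the union of the first $j$ layers.
A p-morphism does not increase depth.
A variety has \textit{width at most $w$} if it validates $\bigvee_{i=0}^{w} (x_i \to \bigvee_{j \neq i} x_j)$.
For $\Var(\F)$ this means that no principal upset of $\F$ contains an antichain of $w+1$ points.

\subsection{Colorings and local finiteness}

\begin{definition}
Two distinct points $x,y$ of a frame are \textit{twins} if $\up x \cup \{y\} = \up y \cup \{x\}$.
Equivalently, either one of them is the only cover of the other, or they have the same covers.
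A \textit{$k$-coloring} of a finite frame is an order-preserving map $\chi$ into the power set of a $k$-element set such that $\chi(x) \neq \chi(y)$ whenever $x,y$ are twins.
\end{definition}

Twins are the pairs that can be identified by an $\alpha$- or $\beta$-reduction.
So for finite frames the coloring theorem of Esakia and Grigolia \cite{EG77} reads as follows.

\begin{theorem}[{see \cite[Thm.~3.1.5, Lem.~3.1.6--7]{Bez06}}]
\label{thm:coloring}
For a finite frame $\F$, the algebra $\F^*$ is $k$-generated iff $\F$ is $k$-colorable.
\end{theorem}

We record two well-known tests for $k$-finiteness.

\begin{lemma}
\label{lem:tests}
Let $\V$ be a variety and $k \geq 1$.
\begin{enumerate}
\item $\V$ is $k$-finite iff the finite rooted $k$-colorable $\V$-frames are of bounded size.
\item If $\V = \Var(\mathcal{K})$ for a class $\mathcal{K}$ of finite frames, then $\V$ is $k$-finite iff the $k$-colorable p-morphic images of members of $\mathcal{K}$ are of bounded size.
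\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathfrak{A}$ be the free $k$-generated $\V$-algebra.
By Theorem~\ref{thm:coloring}, a finite $k$-colorable $\V$-frame has at most $|\mathfrak{A}|$ points.
This gives both forward implications.

(1) The dual space of a finitely generated Heyting algebra has finitely many points of each finite depth, and each of its remaining points lies below points of every finite depth \cite[Sec.~3.1]{Bez06}.
So if $\mathfrak{A}$ is infinite, its dual space has points of every finite depth.
Their principal upsets are finite rooted frames of unbounded size.
They are dual to quotients of $\mathfrak{A}$, and hence are $k$-colorable $\V$-frames.

(2) $\mathfrak{A}$ is a subdirect product of $k$-generated subalgebras of the algebras $\F^*$ with $\F \in \mathcal{K}$.
If these have bounded size, there are finitely many up to isomorphism, and $\mathfrak{A}$ has finitely many homomorphisms onto each.
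Hence $\mathfrak{A}$ is finite.
\end{proof}

\section{The tails of a variety}
\label{sec:tails}

\begin{definition}
A \textit{cap} of a frame $\F$ is an upset $U$ that contains all maximal points.
We write $\F/U$ for the frame obtained from $\F - U$ by adding a new greatest element $\top$.
\end{definition}

The map $\F \to \F/U$ that sends $U$ to $\top$ and fixes all other points is a surjective p-morphism.
Any p-morphism that is constant on $U$ factors through it, and the induced map is again a p-morphism.
This gives the following observation.

\begin{lemma}
\label{lem:induced}
Let $f : \F \to \G$ be a surjective p-morphism, and let $U$, $U'$ be caps of $\F$, $\G$ with $f[U] \subseteq U'$.
Then $\G/U'$ is a p-morphic image of $\F/U$.
In particular, if $U \subseteq U'$ are caps of $\F$, then $\F/U'$ is a p-morphic image of $\F/U$.
\end{lemma}

The next lemma replaces the points of a cap by additional generators.
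It is the counterpart of the main step of \cite[Sec.~4.2]{Mea24}.

\begin{lemma}
\label{lem:cost}
Let $U$ be a cap of a finite $k$-colorable frame $\F$.
\begin{enumerate}
\item $\F/U$ is $(k+|U|)$-colorable.
\item If $\F$ has a greatest element $t$, then $\F/U$ is $(k+|U|-1)$-colorable.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Z = U$ in (1) and $Z = U - \{t\}$ in (2).
Let $\chi$ be a coloring of $\F$ by subsets of a $k$-element set $C$ disjoint from $Z$.
Define
\[
\chi'(\top) = C \cup Z, \qquad \chi'(x) = \chi(x) \cup (Z - \up x) \quad (x \in \F - U),
\]
where $\up x$ is computed in $\F$.
This map is order-preserving.
Suppose that $x,y$ are twins in $\F/U$ with $\chi'(x) = \chi'(y)$.

If neither is $\top$, then $\up x \cap U = \up y \cap U$.
So $x,y$ are twins in $\F$ with $\chi(x) = \chi(y)$, a contradiction.
If $y = \top$, then $x$ is maximal in $\F - U$, $\chi(x) = C$, and $\up x \cap Z = \varnothing$.
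In (1) this is impossible, since $U$ is a cap.
In (2) it makes $t$ the only cover of $x$ in $\F$, while $\chi(t) = C = \chi(x)$, again a contradiction.
\end{proof}

\begin{definition}
For $j \geq 1$, let $\F^{(j)} = \F/D_{\leq j}(\F)$.
The \textit{$j$-th tail} of a variety $\V$ is
\[
\V^{(j)} = \Var(\{\F^{(j)} : \F \text{ is a finite rooted $\V$-frame}\}).
\]
We put $\V^{(\omega)} = \bigcap_{j \geq 1} \V^{(j)}$.
\end{definition}

We have $\V \supseteq \V^{(1)} \supseteq \V^{(2)} \supseteq \cdots$, and $\W \subseteq \V$ implies $\W^{(j)} \subseteq \V^{(j)}$.

\begin{lemma}
\label{lem:tail-of-frame}
$\Var(\F)^{(j)} = \Var(\F^{(j)})$ for every frame $\F$.
\end{lemma}

\begin{proof}
The principal upsets of $\F^{(j)}$ are the frames $(\up x)^{(j)}$ for $x \in \F$, which gives $\supseteq$.
Conversely, a finite rooted $\Var(\F)$-frame $\G$ is a p-morphic image of some $\up x$ by Theorem~\ref{thm:jankov}.
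Since p-morphisms do not increase depth, $\G^{(j)}$ is a p-morphic image of $(\up x)^{(j)}$ by Lemma~\ref{lem:induced}.
\end{proof}

\begin{theorem}
\label{thm:tail-criterion}
For each $j \geq 1$, a variety $\V$ is locally finite iff $\V^{(j)}$ is.
\end{theorem}

\begin{proof}
One direction follows from $\V^{(j)} \subseteq \V$.
Suppose that $\V^{(j)}$ is locally finite, and let $h(l)$ bound the size of its finite $l$-colorable frames.
Let $\F$ be a finite rooted $k$-colorable $\V$-frame.
A point of $\F$ is determined by its color and its set of covers, and the covers lie in earlier layers.
Hence $|D_{\leq j}(\F)| \leq \beta_j$, where $\beta_0 = 0$ and $\beta_{i+1} = \beta_i + 2^{k+\beta_i}$.
By Lemma~\ref{lem:cost}(1), the $\V^{(j)}$-frame $\F^{(j)}$ is $(k+\beta_j)$-colorable.
Therefore $|\F| \leq \beta_j + h(k+\beta_j)$, and $\V$ is $k$-finite by Lemma~\ref{lem:tests}(1).
\end{proof}

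\begin{corollary}
\label{cor:obstruction}
Every pre-locally finite subvariety of $\V$ is contained in $\V^{(\omega)}$.
\end{corollary}

\begin{proof}
Let $\W \subseteq \V$ be pre-locally finite and $j \geq 1$.
The subvariety $\W^{(j)}$ of $\W$ is not locally finite, so $\W = \W^{(j)} \subseteq \V^{(j)}$.
\end{proof}

\begin{remark}
The case $j = 1$ of Theorem~\ref{thm:tail-criterion} amounts to the known fact that $\V$ is locally finite iff its subvariety defined by $\neg x \vee \neg\neg x$ is; see \cite[Thm.~3.11]{Cit25}.
\end{remark}

\section{Varieties with no pre-locally finite subvariety}
\label{sec:main}

\subsection{The frames \texorpdfstring{$\X(\nu)$}{X(nu)}}

Call a sequence $\nu = (n_p)_{p<\omega}$ \textit{admissible} if $n_0 = 3$ and $n_p \in \{n_{p-1}, n_{p-1}+1\}$ for all $p \geq 1$.
The basic example is $n_p = p+3$.

\begin{construction}
\label{con:frame}
Let $\nu$ be admissible.
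The points of $\X = \X(\nu)$ are arranged in \textit{blocks}.
Block $0$ consists of the seven points
\[
\top, \qquad c^0_2,\ c^0_3, \qquad d^0_0,\ d^0_1,\ d^0_2,\ d^0_3,
\]
and for $p \geq 1$ block $p$ consists of the points
\[
a^p_0, \dots, a^p_{n_p}, \qquad b^p_0, \dots, b^p_{n_p}, \qquad c^p_0, \dots, c^p_{n_p}, \qquad d^p_0, \dots, d^p_{n_p}.
\]
The points with a given letter and superscript form a \textit{row}.
We list all points block by block, in the order displayed.

Each point other than $\top$ is assigned one or two \textit{parents}.
In block $0$, the points $c^0_2$ and $d^0_0$ have parent $\top$, the point $c^0_3$ has parent $c^0_2$, and $d^0_1$ has parent $d^0_0$.
For $i = 2,3$, the parents of $d^0_i$ are $d^0_{i-1}$ and $c^0_i$.

When discussing a block $p \geq 1$, we write $m = n_{p-1}$ and $n = n_p$, drop the superscript $p$, and replace the superscript $p-1$ by a prime.
The parents in block $p$ are as follows:
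\[
\begin{array}{ll|l}
\multicolumn{2}{l|}{\text{point}} & \text{parents} \\ \hline
a_0 & & c'_m,\ d'_1 \\
a_i & (0<i<m) & a_{i-1},\ d'_{i+1} \\
a_m & & c'_m,\ d'_0 \\
a_{m+1} & (\text{if } n = m+1) & a_m,\ d'_1 \\ \hline
b_0 & & d'_m,\ a_0 \\
b_i & (0<i\leq n) & b_{i-1},\ a_i \\ \hline
c_0 & & a_n,\ b_0 \\
c_i & (0<i\leq n) & c_{i-1},\ b_i \\ \hline
d_0 & & b_n,\ c_0 \\
d_i & (0<i\leq n) & d_{i-1},\ c_i
\end{array}
\]
Put $x \leq y$ if $y$ can be reached from $x$ by passing to a parent zero or more times.
The parents of a point precede it in the list.
So $\X$ is a frame with greatest element $\top$, and every non-empty initial segment of the list is a cap.

Let $\X_p$ be the union of blocks $0, \dots, p$, and let $e_p = d^p_{n_p}$ be its last point.
Finally, let $\V_\nu = \Var(\X(\nu))$.
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=1.1]
\foreach \i/\x/\j in {0/0/1, 1/1.5/2, 2/3/3, 3/6/0, 4/7.5/1} {
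  \node[gray] (t\i) at (\x,4) {$d'_{\j}$};
  \node (a\i) at (\x,3) {$a_{\i}$};
  \node (b\i) at (\x,2) {$b_{\i}$};
  \node (c\i) at (\x,1) {$c_{\i}$};
  \node (d\i) at (\x,0) {$d_{\i}$};
  \draw[-latex] (a\i) -- (t\i);
  \draw[-latex] (b\i) -- (a\i);
  \draw[-latex] (c\i) -- (b\i);
  \draw[-latex] (d\i) -- (c\i);
}
\foreach \i/\j in {1/0, 2/1, 3/2, 4/3} {
  \draw[-latex] (b\i) -- (b\j);
  \draw[-latex] (c\i) -- (c\j);
  \draw[-latex] (d\i) -- (d\j);
}
\foreach \i/\j in {1/0, 2/1, 4/3} { \draw[-latex] (a\i) -- (a\j); }
\node[gray] (la) at (-1.5,3) {$c'_3$};
\node[gray] (ma) at (4.5,3) {$c'_3$};
\node[gray] (lb) at (-1.5,2) {$d'_3$};
\node[gray] (lc) at (-1.5,1) {$a_4$};
\node[gray] (ld) at (-1.5,0) {$b_4$};
\draw[-latex] (a0) -- (la);
\draw[-latex] (a3) -- (ma);
\draw[-latex] (b0) -- (lb);
\draw[-latex] (c0) -- (lc);
\draw[-latex] (d0) -- (ld);
\end{tikzpicture}
\caption{A block with $m=3$ and $n=4$. Arrows lead to parents. Gray labels denote points of the previous block or points drawn elsewhere in the figure.}
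\label{fig:block}
\end{figure}

\begin{remark}
The gaps between consecutive points of a $d$-row behave like a queue (see Figure~\ref{fig:block}).
Each block moves them one place forward and adds one or two new gaps at the back.
The gap at the front, between $d'_0$ and $d'_1$, is all that distinguishes $a_0$ from $a_m$.
If a p-morphism closes any one gap, the closed gap eventually reaches the front, and the rest of the frame collapses unless a change of color intervenes.
\end{remark}

\begin{lemma}
\label{lem:order}
Let $\nu$ be admissible.
\begin{enumerate}
\item $\X$ is a union of three chains.
\item $\X_p = \up e_p$. If $p \geq 2$, then $e_p \leq x \leq e_{p-2}$ for every $x$ in block $p$.
\item The covers of a point are exactly its parents, and no two points have the same two parents.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The point $\top$ together with all $b$- and $d$-rows is a chain, since each of these points has the previous one as a parent.
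For the same reason, the $c$-rows together with the points $a^p_i$ for $i \geq n_{p-1}$ form a chain.
What remains of block $p$ is the chain $a_0 > \dots > a_{m-1}$.
These chains combine into one, because $a^{p+1}_0 < c_n < b_n < b_{m-1} < a_{m-1}$.

(2) The equality $\X_0 = \up e_0$ is immediate.
For $p \geq 1$ we have $e_p \leq d_i < c_i < b_i < a_i$ for all $i$, and $b_0 < e_{p-1}$.
So $\X_p = \up e_p$ by induction.
Every point $x$ of block $p$ lies below some $a_i$, and hence below $d'_0$.
If $p \geq 2$, this gives $x < d'_0 < b'_0 < e_{p-2}$.

(3) A path from a row to the row just before it consists of steps within the first row, one step between the two rows, and steps within the second.
Steps within a row lower the subscript.
Consequently:
\begin{itemize}
\item each of $b_i \leq a_j$, $c_i \leq b_j$ and $d_i \leq c_j$ implies $j \leq i$;
\item $a_i \leq d'_j$ implies $j \leq i+1$ if $i<m$, and implies $j = 0$ if $i = m$.
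\end{itemize}
The two parents of a point always lie in consecutive rows.
Sorted by these rows, with one entry for each point that has two parents, the pairs of parents are:
\[
\begin{array}{lll}
(d'_{i+1}, a_{i-1}) \text{ for } 0<i<m, & (d'_m, a_0), & (d'_1, a_m) \text{ if } n = m+1; \\
(a_i, b_{i-1}) \text{ for } 0<i\leq n, & (a_n, b_0); & \\
(b_i, c_{i-1}) \text{ for } 0<i\leq n, & (b_n, c_0); & \\
(c_i, d_{i-1}) \text{ for } 0<i\leq n, & (c_n, d_0), & (c_n, d_1).
\end{array}
\]
(Within block $0$ only the last line occurs, with $n = 3$ and $i = 2,3$.)
Since $m,n \geq 3$, no pair appears twice.
In each pair the first point is listed earlier, so it is not below the second.
The second is not below the first by the two observations above.
Thus the parents of a point are incomparable, and so they are its covers.
\end{proof}

\begin{lemma}
\label{lem:not-2-finite}
$\V_\nu$ has width at most 3 and is not 2-finite.
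\end{lemma}

\begin{proof}
The bound on the width follows from Lemma~\ref{lem:order}(1).
By Lemma~\ref{lem:order}(3), the only pairs of twins in $\X_p$ are
\[
\{c^0_2, \top\}, \quad \{d^0_0, \top\}, \quad \{c^0_2, d^0_0\}, \quad \{c^0_3, c^0_2\}, \quad \{d^0_1, d^0_0\}.
\]
So we obtain a 2-coloring by giving $\top$, $c^0_2$, $d^0_0$ the colors $\{1,2\}$, $\{1\}$, $\{2\}$, and all other points the color $\varnothing$.
Since the frames $\X_p$ have unbounded size, Lemma~\ref{lem:tests}(1) applies.
\end{proof}

\subsection{Images with few colors}

We now show that $\X/\X_s$ generates a $k$-finite variety once $n_s$ is large enough.
For the next four lemmas, fix an admissible $\nu$, a surjective p-morphism $f : \X_q \to \G$, and a $k$-coloring $\chi$ of $\G$.
All blocks mentioned have index at most $q$.
For $x,y \in \X_q$ we abbreviate $\chi(f(x))$ to $\chi(x)$, and write
\[
x \preceq y \ \text{ if } f(x) \leq f(y), \qquad x \sim y \ \text{ if } f(x) = f(y).
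\]
Note that $x \leq y$ implies $x \preceq y$.
We measure the image of $\X_p$ by
\[
M_p = |f[\X_p]| + k + 1.
\]

\begin{lemma}
\label{lem:merge}
Suppose that $x$ has parents $y$ and $z$, in either order.
\begin{enumerate}
\item If $\chi(x) = \chi(y)$ and $y \preceq z$, then $x \sim y$.
\item If $u$ has parents $v$ and $w$, where $\chi(x) = \chi(u)$, $y \sim v$ and $z \sim w$, then $x \sim u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f$ is a p-morphism, $\up f(x) = \{f(x)\} \cup \up f(y) \cup \up f(z)$.
In (1) this becomes $\up f(x) = \{f(x)\} \cup \up f(y)$, so $f(x)$ and $f(y)$ are equal or twins.
In (2) we also have $\up f(u) = \{f(u)\} \cup \up f(y) \cup \up f(z)$, so $f(x)$ and $f(u)$ are equal or twins.
In both cases they have the same color, so they are equal.
\end{proof}

The following bound does not depend on the length of the rows.

\begin{lemma}
\label{lem:growth}
$M_p \leq 32 M_{p-1}$ for $p \geq 1$.
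\end{lemma}

\begin{proof}
Cut block $p$ into five consecutive segments: $a_0, \dots, a_{m-1}$, then $a_m, \dots, a_n$, and then the other three rows.
Let $x_0 > \dots > x_l$ be one of these segments, and let $U$ be the set of points listed before $x_0$.
For $i>0$, the parents of $x_i$ are $x_{i-1}$ and some $z_i \in U$.

As $i$ grows, the sets $\chi(x_i)$ decrease and the sets $S_i = \up f(x_i) \cap f[U]$ increase.
So for all but at most $k + |f[U]|$ indices $i>0$, both $\chi(x_i) = \chi(x_{i-1})$ and $S_i = S_{i-1}$.
For such an index, $f(z_i) \in S_{i-1}$, so $x_{i-1} \preceq z_i$ and $x_i \sim x_{i-1}$ by Lemma~\ref{lem:merge}(1).
Hence $f$ takes at most $|f[U]| + k + 1$ values on the segment.
Adding the segment to $U$ therefore at most doubles $|f[U]| + k + 1$, and this happens five times.
\end{proof}

\begin{definition}
We say that block $p$
\begin{itemize}
\item is \textit{steady} if $p \geq 2$ and $\chi(e_p) = \chi(e_{p-2})$;
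\item has a \textit{defect at $i$}, where $1 \leq i \leq n_p$, if $d^p_{i-1} \sim d^p_i$;
\item is \textit{collapsed} if $c^p_{n_p} \sim d^p_0 \sim d^p_1 \sim \dots \sim d^p_{n_p}$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:propagation}
Suppose that block $p$ is steady.
\begin{enumerate}
\item If block $p-1$ has a defect at $i \geq 2$, then block $p$ has a defect at $i-1$.
\item If block $p-1$ has a defect at $1$, then block $p$ is collapsed.
\item If block $p-1$ is collapsed, then so is block $p$, and $M_p = M_{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:order}(2), $e_{p-1}$ and all points of block $p$ have the same color.
So the hypotheses on colors in Lemma~\ref{lem:merge} hold each time we use it.

(1) We have $d'_{i-1} \sim d'_i$ with $2 \leq i \leq m$.
The parents of $a_{i-1}$ are $a_{i-2}$ and $d'_i$, and $a_{i-2} < d'_{i-1} \sim d'_i$.
So $a_{i-1} \sim a_{i-2}$ by Lemma~\ref{lem:merge}(1).
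The parents of $b_{i-1}$ are $b_{i-2}$ and $a_{i-1}$, and $b_{i-2} < a_{i-2} \sim a_{i-1}$.
So $b_{i-1} \sim b_{i-2}$.
Repeating this step twice gives $c_{i-1} \sim c_{i-2}$ and $d_{i-1} \sim d_{i-2}$.

(2) We have $d'_0 \sim d'_1$, so $a_m \sim a_0$ by Lemma~\ref{lem:merge}(2).
The remaining steps use Lemma~\ref{lem:merge}(1).
If $n = m+1$, then $a_m < d'_0 \sim d'_1$ gives $a_{m+1} \sim a_m$.
Thus $a_n \sim a_0$ whether $n = m$ or $n = m+1$.

From $b_0 < a_0 \sim a_n$ we get $c_0 \sim b_0$.
If $c_{i-1} \sim b_{i-1}$, then $b_i \preceq c_{i-1}$ and hence $c_i \sim b_i$.
So $c_i \sim b_i$ for all $i$, and in particular $b_n \preceq c_i$ for all $i$.
It follows that $d_0 \sim b_n$.
If $d_{i-1} \sim b_n$, then $d_{i-1} \preceq c_i$ and hence $d_i \sim d_{i-1}$.
We conclude that $d_i \sim b_n \sim c_n$ for all $i$.

(3) A parent of a point of block $p$ either lies in block $p$ or is one of $c'_m, d'_0, \dots, d'_m$.
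The latter points all have image $f(e_{p-1})$.
By induction along the list, we show that $x \sim e_{p-1}$ for every $x$ in block $p$.
Indeed, both parents of $x$ have image $f(e_{p-1})$, and therefore the same color as $x$, so Lemma~\ref{lem:merge}(1) applies.
Both claims follow.
\end{proof}

Let $g(x) = 32^x \cdot x$.

\begin{lemma}
\label{lem:run}
Suppose that $p < r$, that blocks $p+1, \dots, r$ are steady, and that $M_p \leq n_p$.
Then $M_r \leq g(M_p)$.
\end{lemma}

\begin{proof}
Let $K = |f[\X_p]|$, so that $K < M_p \leq n_p$.
The $K+1$ points $f(d^p_0) \geq \dots \geq f(d^p_K)$ cannot all be distinct.
Hence block $p$ has a defect at some $i \leq K$.
If $r \leq p+i$, then $M_r \leq 32^i M_p$ by Lemma~\ref{lem:growth}.
Otherwise Lemma~\ref{lem:propagation} shows in turn that block $p+i-1$ has a defect at $1$, that block $p+i$ is collapsed, and that $M_r = M_{p+i}$.
So in either case $M_r \leq 32^i M_p \leq g(M_p)$.
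\end{proof}

Let $N(k) = g^{4k+1}(k+2)$, where the exponent denotes iteration.

\begin{theorem}
\label{thm:few-colors}
Let $\nu$ be admissible and $n_s \geq N(k)$.
Then $\Var(\X/\X_s)$ is $k$-finite, and so is $\V_\nu^{(j)}$ for every $j \geq |\X_s|$.
\end{theorem}

\begin{proof}
The variety $\Var(\X/\X_s)$ is generated by the finite frames $\X_q/\X_s$ with $q > s$.
By Lemma~\ref{lem:tests}(2), it suffices to show that every $k$-colorable p-morphic image $\G$ of such a frame has at most $N(k)$ points.
Let $f : \X_q \to \X_q/\X_s \to \G$ be the composite, and fix a $k$-coloring $\chi$ of $\G$.
Since $f$ is constant on $\X_s$, we have $M_s = k+2$.
Also $s \geq 1$, as $N(k) > n_0$.

The sequence $\chi(e_0) \supseteq \chi(e_1) \supseteq \dots \supseteq \chi(e_q)$ drops at most $k$ times, and each drop prevents at most two blocks from being steady.
So at most $2k$ of the blocks $s+1, \dots, q$ are not steady.
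We may therefore choose $s = p_0 < p_1 < \dots < p_t = q$ with $t \leq 4k+1$ such that, for each $i<t$, either $p_{i+1} = p_i + 1$ or all of the blocks $p_i+1, \dots, p_{i+1}$ are steady.

We claim that $M_{p_i} \leq g^i(k+2)$ for all $i \leq t$.
This holds for $i = 0$.
If it holds for some $i<t$, then
\[
M_{p_i} \leq N(k) \leq n_s \leq n_{p_i},
\]
so $M_{p_{i+1}} \leq g(M_{p_i})$ by Lemma~\ref{lem:growth} or Lemma~\ref{lem:run}.
This proves the claim, and $|\G| \leq M_q \leq N(k)$.

Finally, if $j \geq |\X_s|$, then $\X_s \subseteq D_{\leq j}(\X)$.
By Lemmas~\ref{lem:induced} and~\ref{lem:tail-of-frame}, $\V_\nu^{(j)} = \Var(\X^{(j)}) \subseteq \Var(\X/\X_s)$.
\end{proof}

\subsection{The main result}

\begin{theorem}
\label{thm:main}
Let $\nu$ be admissible and unbounded, for instance $n_p = p+3$.
Then $\V_\nu$ has width at most 3, is not locally finite, and has no pre-locally finite subvariety.
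Equivalently, the intermediate logic of $\X(\nu)$ has width at most 3, is not locally tabular, and is not contained in any pre-locally tabular logic.
\end{theorem}

\begin{proof}
The first two assertions are Lemma~\ref{lem:not-2-finite}.
Since $\nu$ is unbounded, Theorem~\ref{thm:few-colors} shows that for each $k$ some tail of $\V_\nu$ is $k$-finite.
Hence $\V_\nu^{(\omega)}$ is locally finite.
By Corollary~\ref{cor:obstruction}, a pre-locally finite subvariety of $\V_\nu$ would be contained in $\V_\nu^{(\omega)}$, which is impossible.
\end{proof}

These logics have the finite model property, being determined by the frames $\X_p$.
They also contain $\neg x \vee \neg\neg x$, since $\X$ has a greatest element.

\subsection{Continuum many examples}

We distinguish the varieties $\V_\nu$ by the number of generators that their tails need to produce an infinite algebra.
Theorem~\ref{thm:few-colors} bounds this number from below, and the next lemma bounds it from above.

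\begin{lemma}
\label{lem:upper}
For admissible $\nu$ and $j \geq 1$, the variety $\V_\nu^{(j)}$ is not $(n_j+2)$-finite.
\end{lemma}

\begin{proof}
Let $n = n_j$, let $Z = \{c^j_n, d^j_0, \dots, d^j_n\}$, and let $U = \X_j - Z$.
Then $U$ is an initial segment of the list, and hence a cap.
Every point outside $U$ lies below $c^j_n$ or $d^j_0$, and so strictly below the chain $e_{j-1} < \dots < e_0$.
Thus $D_{\leq j}(\X) \subseteq U$.
By Lemmas~\ref{lem:induced} and~\ref{lem:tail-of-frame}, the frames $\X_q/U$ for $q>j$ are $\V_\nu^{(j)}$-frames.
They are rooted and of unbounded size, so it suffices to show that they are $(n+2)$-colorable.

The point $d^j_n$ and the points of blocks $j+1, \dots, q$ have both parents outside $U$.
They keep their two covers in $\X_q/U$, and no two of them have the same covers.
Each of the other points of $Z$ has at most one parent outside $U$, and hence exactly one cover in $\X_q/U$.
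It follows that every pair of twins lies in the upset $Z \cup \{\top\}$.
The map $x \mapsto Z - \up x$ is order-preserving on $\X_q/U$ and injective on $Z \cup \{\top\}$, so it is a $|Z|$-coloring.
\end{proof}

\begin{theorem}
\label{thm:continuum}
There are continuum many varieties of width at most 3 that are not locally finite and have no pre-locally finite subvariety.
\end{theorem}

\begin{proof}
Let $\sigma$ be a non-empty finite initial segment of an admissible sequence, with last term $n$, and put $k = n+2$.
We define two extensions of $\sigma$.
To obtain $\sigma_1$, increase by one at each step until the value $N(k)$ is reached, say at index $s$.
The number $j = |\X_s|$ depends only on $\sigma_1$, and $j > s$.
To obtain $\sigma_0$, repeat the value $n$ up to and including index $j$, and then append $n+1$.

If an admissible $\nu$ extends $\sigma_1$, then $\V_\nu^{(j)}$ is $k$-finite by Theorem~\ref{thm:few-colors}.
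If an admissible $\mu$ extends $\sigma_0$, then $\V_\mu^{(j)}$ is not $k$-finite by Lemma~\ref{lem:upper}.
The tails of a variety depend only on the variety, so $\V_\mu \neq \V_\nu$.

Starting from $\sigma = (3)$ and iterating, we obtain a full binary tree of finite sequences.
Both $\sigma_0$ and $\sigma_1$ end in a term greater than $n$, so every branch determines an unbounded admissible sequence.
Distinct branches give distinct varieties, and Theorem~\ref{thm:main} applies to each of them.
\end{proof}

\section{Local finiteness in widths 2 and 3}
\label{sec:width}

In width 2, local finiteness is governed by a single algebra.

\begin{theorem}[{\cite{Ben20}}]
\label{thm:benjamins}
Every variety of width at most 2 that is not locally finite contains the Rieger--Nishimura lattice with a new bottom element.
This algebra is infinite and 2-generated, and it generates a pre-locally finite variety.
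\end{theorem}

Together with Theorem~\ref{thm:main}, this settles the question for every bound on the width.

\begin{corollary}
Let $w \geq 1$.
Every non-locally tabular intermediate logic of width at most $w$ has a pre-locally tabular extension iff $w \leq 2$.
\end{corollary}

Theorem~\ref{thm:benjamins} also says that two generators suffice to test local finiteness in width 2.
In width 3 no fixed number suffices, and each additional generator can make a difference.

\begin{theorem}
\label{thm:strict}
For every $k \geq 2$ there is a variety of width 3 that is $k$-finite but not $(k+1)$-finite.
\end{theorem}

\begin{proof}
Take $n_p = p+3$.
For $i \geq 1$, let $U_i$ be the set of the first $i$ points in the list of $\X$, and let $\W_i = \Var(\X/U_i) \subseteq \V_\nu$.
Then $\W_1 = \V_\nu$ is not $k$-finite by Lemma~\ref{lem:not-2-finite}, while some $\W_i$ is $k$-finite by Theorem~\ref{thm:few-colors}.
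Choose $i$ such that $\W_{i+1}$ is $k$-finite and $\W_i$ is not.
We show that $\W_{i+1}$ is not $(k+1)$-finite.

The variety $\W_i$ is generated by the frames $\X_q/U_i$ with $U_{i+1} \subseteq \X_q$.
By Lemma~\ref{lem:tests}(2), these have $k$-colorable p-morphic images $\G$ of unbounded size.
For such an image, let $f : \X_q \to \X_q/U_i \to \G$ be the composite.
Then $\G$ has a greatest element, and $U' = f[U_{i+1}]$ is a cap of $\G$ with at most two points.
So $\G/U'$ has at least $|\G|-1$ points, and it is $(k+1)$-colorable by Lemma~\ref{lem:cost}(2).
By Lemma~\ref{lem:induced}, it is a p-morphic image of $\X_q/U_{i+1}$.
Hence $\W_{i+1}$ is not $(k+1)$-finite, by Lemma~\ref{lem:tests}(2).
Its width is at most 3 since $\W_{i+1} \subseteq \V_\nu$, and exactly 3 by Theorem~\ref{thm:benjamins}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:main} shows that even a complete list of the pre-locally tabular intermediate logics would not give a criterion for local tabularity of the kind that $\mathsf{Grz.3}$ gives above $\mathsf{S4}$.
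Removing finitely many layers never restores local finiteness, but the number of generators needed to witness its failure can grow without bound.

Some questions remain.
We do not know whether any of the logics in Theorem~\ref{thm:main} is finitely axiomatizable, or whether there is a finitely axiomatizable counterexample at all.
By Corollary~\ref{cor:obstruction}, a pre-locally finite variety is equal to all of its tails.
One may ask whether, conversely, every non-locally finite variety that is equal to all of its tails has a pre-locally finite subvariety.
Finally, our results concern intermediate logics only.
The modal companions of our examples have infinite depth and are contained in $\mathsf{Grz.3}$, so they do not bear on the version of \cite[Problem~12.1]{CZ97} for normal modal logics.

\end{document}
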